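\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\newtheorem{defi}{Definition}[section]
\newtheorem{pro}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\theoremstyle{definition}
\newtheorem{exa}[defi]{Example}
\newtheorem{rem}[defi]{Remark}

\title[Peskine's theorem on order $1$ congruences]{A short proof of Peskine's theorem on order $1$ congruences of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be an irreducible congruence of lines of order $1$ in $\PP^N$, with secant index $k$ and smooth fundamental scheme $X$. Peskine showed that for $k\geq 3$ the scheme $X$ is connected, that its codimension $c$ satisfies $k(c-1)=N-1$, that $K_\Sigma=O_\Sigma(-c)$, and that the tangency locus on $X$ is a member of $|O_X(k-2)|$ which no hypersurface of degree $k-2$ cuts out. We give a short proof of this theorem, including the cases $k\leq 2$, by restricting to one line of $\Sigma$. The numerical statements come from the degree of the canonical class on that line, so the general projection theorem of Gruson and Peskine is not needed. The statement on hypersurfaces comes from the fact that the derivative of a polynomial of degree $k$ has degree $k-1$.
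\end{abstract}

\maketitle

\section{Introduction}

We work in the complex projective space $\PP=\PP^N=\PP(V)$, with $N\geq 2$ and $V=H^0(O_\PP(1))$. By a congruence we mean a reduced closed subscheme $\Sigma$ of dimension $N-1$ of the Grassmannian of lines $G(1,N)\subset\PP(\Lambda^2V)$. For $x\in\PP$, we write $\Sigma(x)$ for the family of those lines of $\Sigma$ which contain $x$.

\begin{defi}
1) The congruence $\Sigma$ has order $1$ if $\Sigma(x)$ consists of a single line for general $x$.

2) Its fundamental locus is the set $\{x\in\PP,\ \dim\Sigma(x)>0\}$.
\end{defi}

The simplest congruences of order $1$ are formed by the lines through a point, and by the lines joining two complementary linear spaces. The trisecant lines to a projected Severi variety give less obvious ones (see \cite{Il-Ma}).

In \cite{Pe}, Peskine gives the fundamental locus of an irreducible Cohen-Macaulay congruence of order $1$ a scheme structure. His main theorem, which is Theorem~\ref{main} below, concerns the case where this scheme $X$ is smooth. In his proof the formula $k(c-1)=N-1$ is deduced from the general projection theorem of \cite{Gr-Pe}. The non-vanishing of $H^1(J_{X/\PP}(k-2))$ is obtained by following the generator of $H^1(\Omega_\PP)$ along a line. A separate argument, based on a diagram of sheaves suggested by Han, shows that the tangency divisor is not cut out by a hypersurface.

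The proof given here uses only the standard properties of blow-ups. It keeps three ingredients of \cite{Pe}, all of which are proved again below: the description of the universal line as a blow-up, the two expressions for its canonical class, and the class of the ramification divisor. There are two simplifications. First, the canonical class identity already contains the formula $k(c-1)=N-1$ and the connectedness of $X$, as one sees by taking degrees on a line. Second, a single comparison of degrees of polynomials in one variable replaces both the cohomological argument and the diagram.

The degree count is a form of C. Segre's classical count of $N-1$ foci on a line of a congruence (see \cite[Theorem 2]{DP-Me}). Related uses of the two projections of the universal line occur in \cite{Il-Ma}, for Severi varieties, and in the appendix of \cite{Mu-Oc-So}, for smooth congruences with Picard group $\mathbb Z$.

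\section{Notations and standard facts}

Throughout, $\Sigma$ is an irreducible congruence of order $1$. We do not need to assume that it is Cohen-Macaulay. Consider the universal line and its projections
$$Y=\{(L,x)\in\Sigma\times\PP,\ x\in L\},\qquad q:Y\to\Sigma,\qquad p:Y\to\PP .$$
We have $Y=\PP_\Sigma(Q)$, where $Q$ is the tautological quotient bundle of rank $2$. So $Y$ is integral, and $p$ is birational because the order is $1$. We identify a line $L\in\Sigma$ with its fiber in $Y$. As in \cite{Pe}, $\theta$ and $\eta$ are the pull-backs of the hyperplane classes of $\PP$ and of $\PP(\Lambda^2V)$. On $L$, the class $\theta$ has degree $1$ and $\eta$ is trivial. Taking determinants in the relative Euler sequence $0\to\Omega_{Y/\Sigma}\to q^*Q(-\theta)\to O_Y\to0$ gives
\begin{equation}\label{rel}
\Omega_{Y/\Sigma}\simeq O_Y(\eta-2\theta).
\end{equation}

We shall use the following facts (see \cite[II.8.24 and Exercise II.8.5]{Ha} and \cite[Chapter 4, \S6]{Gr-Ha}). Let $X\subset\PP$ be smooth, with connected components $X_i$ of codimensions $c_i\geq2$. The blow-up of $\PP$ along $X$ is smooth. The exceptional divisor $E_i$ over $X_i$ is a $\PP^{c_i-1}$-bundle. The differential of the blow-up map embeds the normal bundle of $E_i$ as a line subbundle of the pull-back of $N_{X_i/\PP}$. Finally, the canonical class of the blow-up is $-(N+1)\theta+\sum(c_i-1)E_i$.

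\section{The fundamental scheme of an irreducible congruence of order $1$}

The full point-line incidence variety is $\PP_\PP(\Omega_\PP(2))$. Its tautological quotient restricts to a surjection $p^*\Omega_\PP(2)\to O_Y(\eta)$, which takes the generating sections $\Lambda^2V=H^0(\Omega_\PP(2))$ to the Pl\"ucker coordinates. The image of the adjoint map $\Omega_\PP(2)\to p_*O_Y(\eta)$ is torsion free of rank $1$, so it embeds in its double dual, which is a line bundle $O_\PP(k)$. We obtain a surjection
\begin{equation}\label{surj}
\Omega_\PP(2)\longrightarrow J_{X/\PP}(k),
\end{equation}
where $J_{X/\PP}$ is the ideal of a closed subscheme $X$ of codimension at least $2$.

\begin{defi}[Peskine]
One calls $X$ the fundamental scheme of $\Sigma$, and $k$ its secant index.
\end{defi}

\begin{pro}\label{blowup}
The map $p$ is the blow-up of $\PP$ along $X$. We have $k\geq1$, and the exceptional divisor $E=p^{-1}(X)$ satisfies
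\begin{equation}\label{exc}
O_Y(E)\simeq O_Y(k\theta-\eta).
\end{equation}
\end{pro}

\begin{proof}
By \eqref{surj}, the space $\Lambda^2V$ gives forms of degree $k$ which generate $J_{X/\PP}(k)$. Their values at a general point $x$ are Pl\"ucker coordinates of the line $\Sigma(x)$. This line varies with $x$, so $k\geq1$. The forms embed the blow-up in $\PP(\Lambda^2V)\times\PP$ as the closure of the graph of $x\mapsto\Sigma(x)$, and $\eta$ restricts to $k\theta-E$ on it. The integral closed subscheme $Y$ is the closure of the same graph.
\end{proof}

By \eqref{exc}, a line $L\in\Sigma$ not contained in $X$ meets $X$ in a scheme $L\cap X=L\cap E$ of length $k$. These lines form a dense open subset $\Sigma^\circ\subset\Sigma$, over which $E\to\Sigma$ is finite of degree $k$.

\section{Congruences of order $1$ whose fundamental scheme is smooth}

Suppose now that $X$ is smooth. By Proposition~\ref{blowup}, $Y$ is smooth, hence so is $\Sigma$. Moreover $p:E\to X$ is a projective bundle with fibers $\Sigma(x)$ of positive dimension, and the support of $X$ is the fundamental locus.

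Two loci appear in the theorem. Both are defined by the natural maps
$$T_{Y/\Sigma}|_E\xrightarrow{\ \rho\ }N_{E/Y}\xrightarrow{\ dp\ }p^*N_{X/\PP}.$$
The map $\rho$ is the derivative of an equation of $E$ along the fibers of $q$, and its zero scheme is the \emph{ramification scheme} $R$ of $E\to\Sigma$. At a point $(L,x)$, the composite $\tau=dp\circ\rho$ is the projection of $T_{L,x}$ to $T_{\PP,x}/T_{X,x}$, so it vanishes exactly when $L$ is tangent to $X$ at $x$. The \emph{tangency scheme}
$$D=\{x\in X,\ \text{all lines of }\Sigma(x)\text{ are tangent to }X\text{ at }x\}$$
is the largest closed subscheme of $X$ on whose inverse image $\tau$ vanishes.

\begin{theo}[Peskine]\label{main}
Assume that the irreducible congruence $\Sigma\subset G(1,N)$ has order $1$, secant index $k$, and a smooth fundamental scheme $X$.

1) If $k=1$, then $X$ is a point. If $k=2$, then $X$ is the union of two complementary linear spaces.

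2) If $k\geq3$, then $X$ is connected, and its codimension $c$ satisfies $k=(N-1)/(c-1)$.

3) If $X$ has pure codimension $c$, which is automatic for $k\neq2$, then $K_\Sigma=O_\Sigma(-c)$.

4) The scheme $D$ is the zero scheme of a section $\lambda$ of $O_X(k-2)$ which is not the restriction of a form of degree $k-2$. In particular $H^1(J_{X/\PP}(k-2))\neq0$, and for $k\geq3$ no hypersurface of degree $k-2$ cuts out $D$ on $X$. The inverse image of $D$ in $E$ is the ramification scheme of the map $E\to\Sigma$, which is generically finite of degree $k$.
\end{theo}

\begin{proof}
We prove 2), 3), 4) and then 1). Let $X_1,\dots,X_r$ be the connected components of $X$, with codimensions $c_i\geq2$. Let $k_i\geq0$ be the degree of $E_i=p^{-1}(X_i)$ on a fiber of $q$, so that $\sum k_i=k$ by \eqref{exc}. Since $Y$ is both a $\PP^1$-bundle and a blow-up, \eqref{rel} gives
\begin{equation}\label{can}
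q^*K_\Sigma+\eta-2\theta=K_Y=-(N+1)\theta+\sum(c_i-1)E_i
\end{equation}
in $\mathrm{Pic}(Y)$. Taking degrees on a fiber of $q$, we find
\begin{equation}\label{count}
\sum k_i(c_i-1)=N-1.
\end{equation}

\smallskip
2) All the $k_i$ are positive. Indeed some $k_j$ is, so every fiber of $q$ meets $E_j$. For $i\neq j$, a fiber through a point of $E_i$ is then not contained in $E_i$, because $E_i\cap E_j=\emptyset$. Hence $k_i>0$.

Suppose that $r\geq2$. Since $X_1$ and $X_2$ are disjoint in $\PP^N$, we have $(c_1-1)+(c_2-1)\geq N-1$. Comparison with \eqref{count} forces
\begin{equation}\label{two}
r=2,\qquad k_1=k_2=1,\qquad c_1+c_2=N+1,
\end{equation}
and so $k=2$. For every $k\neq2$, therefore, $X$ is connected and \eqref{count} reads $k(c-1)=N-1$.

\smallskip
3) If all the $c_i$ equal $c$, then \eqref{can}, \eqref{exc} and \eqref{count} give
$$q^*K_\Sigma=-(N-1)\theta-\eta+(c-1)(k\theta-\eta)=-c\eta ,$$
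and $q^*$ is injective on Picard groups.

\smallskip
4) By \eqref{rel} and \eqref{exc}, $\rho$ is a section of
\begin{equation}\label{ram}
\Omega_{Y/\Sigma}(E)\simeq O_Y((k-2)\theta)
\end{equation}
over $E$. As $E\to X$ is a projective bundle, $\rho=p^*\lambda$ for some $\lambda\in H^0(O_X(k-2))$. Since $dp$ embeds $N_{E/Y}$ as a subbundle, $\tau$ has the same zero scheme as $\rho$, namely $R=p^{-1}(\{\lambda=0\})$. The bundle $E\to X$ being locally a product, it follows that $D=\{\lambda=0\}$ and $R=p^{-1}(D)$ as schemes.

Choose a line $L\in\Sigma^\circ$, and homogeneous coordinates $u,v$ on $L$ such that the point $u=0$ is not in $X$. Put $t=v/u$. The equation of $E$ restricts on $L$ to a binary form $u^kf(t)$, where $f$ has degree exactly $k$, and $\rho$ restricts on $L\cap E=\mathrm{Spec}\,\CC[t]/(f)$ to $u^kf'(t)\,dt$. On the affine line $u\neq0$, the isomorphism \eqref{ram} takes the generator $u^k\,dt$ to $a\,u^{k-2}$, where $a$ is a unit of $\CC[t]$, that is, a nonzero constant. Thus
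$$\lambda|_{L\cap X}=a\,u^{k-2}f'(t).$$
On the other hand, a form of degree $k-2$ restricts on $L$ to $u^{k-2}g(t)$, with $\deg g\leq k-2$ (and $g=0$ if $k=1$). If the form restricted to $\lambda$ on $X$, then $f$ would divide $af'-g$. This is impossible, because $af'-g$ is a nonzero polynomial of degree $k-1$.

So $H^0(O_\PP(k-2))\to H^0(O_X(k-2))$ is not surjective, and $H^1(J_{X/\PP}(k-2))\neq0$. For $k\geq3$ the projective variety $X$ is integral, so two sections of $O_X(k-2)$ with the same zero scheme differ by a nonzero constant factor. Hence no hypersurface of degree $k-2$ cuts out $D$. The degree of $E\to\Sigma$ was computed after Proposition~\ref{blowup}.

\smallskip
1) If $k=1$, we saw in 2) that $X$ is connected and $c-1=N-1$, so $X$ is a point. If $k=2$, then $\lambda$ is a nonconstant regular function on $X$, so $X$ is disconnected. By \eqref{two} it has two components, whose dimensions add up to $N-1$. Moreover, for $k=2$ the map \eqref{surj} is a vector field on $\PP$ with zero scheme $X$. A vector field on $\PP$ comes from a matrix, and its zero set is the disjoint union of the projectivized eigenspaces. The two components of $X$ are therefore complementary linear spaces.
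\end{proof}

\begin{rem}
The formula in 3) has a meaning only when $X$ has pure codimension. In the remaining case $k=2$, and every line of $\Sigma$ meets both $X_1\simeq\PP^{c_2-1}$ and $X_2\simeq\PP^{c_1-1}$. For dimension reasons $\Sigma$ is then the Segre variety $X_1\times X_2$, and $K_\Sigma=O(-c_2,-c_1)$.
\end{rem}

The map $E\to\Sigma$ is called finite in the statement of the theorem in \cite{Pe}, and generically finite in its proof. It is finite exactly over $\Sigma^\circ$. We close with an example, not used above, in which $\Sigma^\circ\neq\Sigma$. It shows that the second wording is the correct one.

\begin{exa}
In the space $\PP^7$ of traceless $3\times3$ matrices $x$, let $X$ be the scheme defined by $I\wedge x\wedge x^2=0$. Its points are the traceless parts of the matrices of rank $1$, so it is irreducible of dimension $4$. Write $e_{ij}$ for the elementary matrices. The tangent space to $X$ at $e_{13}$ is given by $e_{13}y+ye_{13}\in\langle I,e_{13}\rangle$, that is, by $y_{21}=y_{31}=y_{32}=0$. So $X$ is smooth at $e_{13}$. Since this point lies in the closure of every $SL_3$-orbit of $\PP^7$, the scheme $X$ is smooth.

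For $x\notin X$, the traceless matrices commuting with $x$ form the line
$$L_x=\langle x,\ x^2-\tfrac13\mathrm{tr}(x^2)I\rangle,$$
and $L_y=L_x$ for all $y\in L_x\setminus X$. The closure $\Sigma$ of this family of lines is thus an irreducible congruence of order $1$. It is the variety of reductions of $\PP^2\times\PP^2$ studied in \cite{Il-Ma}. The Pl\"ucker coordinates of $L_x$ are the cubics defining $X$. Hence $X$ is the fundamental scheme, $k=3$, and $\Sigma$ is smooth.

For $x=e_{13}+\varepsilon e_{32}$ with $\varepsilon\neq0$ we have $x^2=\varepsilon e_{12}$. Letting $\varepsilon$ tend to $0$, we see that the line $\langle e_{13},e_{12}\rangle$ belongs to $\Sigma$. It consists of matrices of rank $1$, so it is contained in $X$.
\end{exa}

\end{document}
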